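# Multi-dimensional approximate counting with one urn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang showed that counting a $d$-dimensional vector over a long stream, with Euclidean relative error $\sigma$, takes $\log\log n+\Theta(d\log\frac1\sigma)$ bits. We give a short, elementary proof. The counter is an urn with a one-line update rule, and its error follows from one variance computation. The lower bound counts points of an integer grid. The lower bound as originally stated fails for short streams, and we determine the correct answer there as well.

## 1. Introduction

Logarithms are in base 2, $|\cdot|$ is the Euclidean norm, and $e_1,\dots,e_d$ is the standard basis. A stream $j_1,\dots,j_t\in\{1,\dots,d\}$ has *count vector* $x=e_{j_1}+\dots+e_{j_t}$.

A *counter* has a finite set of states. It updates its state randomly, depending on the current state and the arriving symbol. Its output $\hat x$ is a possibly randomized function of its state. Following Wang [10], we call it an *$(n,d,\sigma)$-counter* if
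$$\mathbb E|\hat x-x|^2<\sigma^2|x|^2$$
for every stream of length $1\le t\le n$. (The empty stream must be excluded because the inequality is strict.) Let $S(n,d,\sigma)$ be the logarithm of the least number of states of such a counter.

### Previous results

For $d=1$, Morris's counter [8] uses $\log\log n+O(\log\frac1\sigma)$ bits. Running $d$ copies costs $d\log\log n+O(d\log\frac1\sigma)$ bits. Wang's main theorem [10, Theorem 1] says that the term $\log\log n$ need only be paid once, and that this is optimal. It is parts (a) and (b) below. To my knowledge, Wang's is the only previous proof.

> **Theorem.** Let $n,d$ be positive integers. All implied constants are absolute.
>
> **(a)** If $n\ge2$ and $0<\sigma<1/3$, then $S(n,d,\sigma)\le\log\log n+O(d\log\frac1\sigma)$.
>
> Now let $n\ge e^2$ and $0<\sigma<1/16$.
>
> **(b)** If $n\ge d/(4\sigma)$, then $S(n,d,\sigma)\ge\log\log n+\Omega(d\log\frac1\sigma)$.
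>
> **(c)** If $n<d/(4\sigma)$, then $S(n,d,\sigma)\ge\log\log n+\Omega\big(\log\binom{n+d}{d}\big)$.

**A necessary correction.** In [10], part (b) is stated without any condition relating $n$ to $d$ and $\sigma$. In that form it is false. Exact counting uses $\binom{n+d}{d}$ states for every $\sigma$, so nine states suffice for $n=8$, $d=1$, even as $\sigma\to0$. The explicit bound behind Wang's statement [10, Corollary 3] is $\frac13(8\sigma)^{-d}\ln\frac{n\sigma}{ed}$ states. This is positive only when $n>ed/\sigma$, and (b) covers that whole range.

Part (c) says that in all remaining cases exact counting is optimal up to a constant factor. Thus, for all $n\ge e^2$, $d\ge1$ and $\sigma<1/16$,
$$S(n,d,\sigma)=\log\log n+\Theta\Big(\min\Big\{d\log\tfrac1\sigma,\ \log\tbinom{n+d}{d}\Big\}\Big).$$
In particular, we obtain the originally stated lower bound on every family of parameters on which it is true.

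### What is new

The contributions are the proofs of (a) and (b), and the statement and proof of (c).

* **Upper bound.** Wang stores a vector in a specially designed variable-length code, and halves it with randomized rounding whenever the codeword becomes too long. The analysis needs four properties of the code, a decomposition of the variance into sampling and rounding terms, a lemma relating code length to vector size, and bounds on two moments of the scale. Our counter has no code, rounding or phases. Lemma 1 below replaces all of these steps.
* **Lower bound.** Wang passes from integer vectors to coverings of real spherical shells, and then uses a cited estimate for the area of a spherical cap. We stay with integer vectors and count the coordinates in which two of them differ.

Beyond elementary probability, we use only the following standard count, in which $\mathbb N$ includes $0$:
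$$\#\{v\in\mathbb N^d:\|v\|_1\le m\}=\binom{m+d}{d}\le\big(e(1+m/d)\big)^d.\tag{1}$$

### Credit

The urn combines Morris's counter with reservoir sampling [9]. Gronemeier and Sauerhoff [5], and later Lin et al. [7], combined these two ideas to sample approximately uniformly from a stream. Here we match the rates so that the estimation error is exactly a martingale. A related unbiased step, which discards a fixed fraction of a sample and rescales, appears in Karayel et al. [6]. Storing a sample as counts with a shared rate goes back to Gibbons and Matias [3], and Ben Basat et al. [1] save space by bounding the sum of such counts.

From Wang we keep the shared scale, the overflow state, inequality (3), and the idea of treating different scales separately in the lower bound. The Hamming-ball count is the one in Gilbert's bound [4]. The block vectors of Section 4 are standard in sparse recovery [2]. No result from these papers is assumed.

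## 2. The upper bound

Fix an integer $m\ge2$ and put $b=m/(m-1)$. The urn holds $m$ balls, initially blank. They share a weight $w$, initially $1$.

> **On symbol $j$:** with probability $1/(bw)$, repaint a uniformly random ball with color $j$ and multiply $w$ by $b$.
>
> **Output:** $X=wV$, where $V_i$ is the number of balls of color $i$.

The balls are interchangeable, so the state is just the pair $(w,V)$.

**Lemma 1.** *After a stream of length $t$ with count vector $x$,*
$$\mathbb E\,w=1+\frac tm,\qquad \mathbb E\,X=x,\qquad \mathbb E|X-x|^2\le\frac{t^2}{m-1}.$$

*Proof.* Suppose $s$ symbols have been read and $j$ arrives. Write $\mathbb E_s$ for expectation conditional on the past. Let $T$ be the indicator that a repainting occurs, so $\mathbb E_s[Tbw]=1$. Choose the ball independently of $T$. Let $R=e_i$ if its old color is $i$, and $R=0$ if it is blank. Then $\mathbb E_sR=V/m$ and $\mathbb E_s|R|^2=\|V\|_1/m$.

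A repainting replaces $wV$ by $bw(V+e_j-R)$. Since $b-1=b/m$, the increments are
$$\Delta w=Tbw\cdot\frac1m,\qquad \Delta X=Tbw\cdot\big(e_j-(R-\mathbb E_sR)\big).\tag{2}$$
Hence $\mathbb E_s\Delta w=1/m$ and $\mathbb E_s\Delta X=e_j$. This proves the first two claims, and shows that the error $X-x$ is a martingale. By (2), its increment satisfies
$$\mathbb E_s|\Delta X-e_j|^2=bw\big(1+\mathbb E_s|R-\mathbb E_sR|^2\big)-1\le bw-1+\frac{\|X\|_1}{m-1}.$$
At time $s$, the first two claims give $\mathbb E[bw]-1=\frac{s+1}{m-1}$ and $\mathbb E\|X\|_1=s$, as $X$ is nonnegative. So the right side has mean $\frac{2s+1}{m-1}$. Martingale increments are orthogonal, and $\sum_{s=0}^{t-1}(2s+1)=t^2$. ∎

**Proof of (a).** Take $m=\lceil2d/\sigma^2\rceil+1$, so that $m\le3d/\sigma^2$. By Cauchy–Schwarz, $t^2=\|x\|_1^2\le d|x|^2$. Lemma 1 therefore gives $\mathbb E|X-x|^2\le\frac12\sigma^2|x|^2$.

To make the counter finite, let it enter an absorbing state with output $0$ once $w$ exceeds $W=4n/\sigma^2$. Since $w$ never decreases, this happens exactly when the unmodified urn ends with $w>W$. As $\mathbb Ew<2n$, Markov's inequality gives $\Pr(w>W)<\sigma^2/2$. Thus
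$$\mathbb E|\hat x-x|^2\le\mathbb E|X-x|^2+\Pr(w>W)\,|x|^2<\sigma^2|x|^2.$$

It remains to count states. By (1), $V$ takes at most $(4e/\sigma^2)^d$ values. The weight is a power of $b$, and $b^m\ge2$, so it takes at most $1+m\log W$ values. Including the absorbing state, the number of states is at most
$$3m\,(\log W)\Big(\frac{4e}{\sigma^2}\Big)^d\le(\log n)\cdot\frac{9d}{\sigma^2}\cdot\log\frac8{\sigma^2}\cdot\Big(\frac{4e}{\sigma^2}\Big)^d=(\log n)\,\sigma^{-O(d)}.\qquad∎$$

## 3. The lower bound

Fix an $(n,d,\sigma)$-counter with $N$ states, where $n\ge8$ and $\sigma<1/16$. Let $g(s)$ be its random output in state $s$. Say that $s$ *serves* $x$ if $\mathbb E|g(s)-x|^2<\sigma^2|x|^2$. Averaging over the final state shows that every nonzero $x\in\mathbb N^d$ with $\|x\|_1\le n$ is served by some state.

If $s$ serves both $x$ and $y$, then
$$|x-y|\le\mathbb E|g(s)-x|+\mathbb E|g(s)-y|<\sigma(|x|+|y|).\tag{3}$$
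In particular, their lengths differ by a factor less than $\frac{1+\sigma}{1-\sigma}<\frac43$.

**Lemma 2.** *Let $q$ be an integer with $4\le q\le1/(4\sigma)$ and $qd\le n$, and put $B=d\log q$. Then $\log N\ge\log\log n+B/160$.*

*Proof. Step 1: counting grid points.* Let *layer $i$* be the grid $(2q)^i\cdot\{1,\dots,q\}^d$. Use the layers $i=0,\dots,L-1$, where $L\ge1$ is the least integer with $(2q)^Lqd>n$. They contain $Lq^d$ points. Each has coordinate sum at most $n$, so each is served.

Lengths in different layers differ by a factor of at least $2$, so a state serves points of at most one layer. If it serves $x$ and $y$ in layer $i$, then by (3),
$$|x-y|<2\sigma q\sqrt d\,(2q)^i\le\tfrac12\sqrt d\,(2q)^i.$$
So $x$ and $y$ differ in fewer than $d/4$ coordinates. Given $x$, the point $y$ is determined by this set of coordinates and its values there. A state therefore serves at most $2^dq^{d/4}\le q^{3d/4}$ of the points, and $N\ge Lq^{d/4}$. Also $n<(2dq^2)^L\le q^{3dL}$. We have shown
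$$N\ge L\,2^{B/4}\qquad\text{and}\qquad\log n\le3BL.\tag{4}$$

*Step 2: from (4) to the claim.* If $B\ge64$, then (4) gives
$$\log N-\log\log n\ge B/4-\log(3B)\ge B/8.$$
If $B<64$, consider the vectors $ve_1$ with $v\le n$ of the form $2^i$ or $3\cdot2^i$. Their lengths differ by factors of at least $4/3$, so they need distinct states. Hence $N\ge\log n+\log(n/3)\ge\frac43\log n$, and
$$\log N-\log\log n\ge\log\tfrac43>0.4>B/160.\qquad∎$$

**Proof of (b).** Apply Lemma 2 with $q=\lfloor1/(4\sigma)\rfloor\ge4$. Since $1/\sigma<4(q+1)\le q^3$, we have $B\ge\frac13d\log\frac1\sigma$. ∎

This completes the proof of Wang's theorem. We have not tried to optimize the constants.

## 4. Short streams

This section is needed only for the additional part (c). Let $8\le n<d/(4\sigma)$.

**Case $n\ge4d$.** Apply Lemma 2 with $q=\lfloor n/d\rfloor$. By (1),
$$\binom{n+d}{d}\le\big(e(q+2)\big)^d\le q^{3d}=2^{3B},$$
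which gives (c).

**Case $n<4d$.** We repeat Step 1 with blocks in place of coordinates. Put
$$k=\lfloor n/4\rfloor,\qquad\ell=\lfloor d/k\rfloor\ge1,\qquad Q=4\ell,\qquad B=k\log Q.$$
Fix $k$ disjoint blocks of $\ell$ coordinates. Let $A$ be the set of vectors that vanish outside the blocks and have exactly one nonzero entry, from $\{1,2,3,4\}$, in each block. It has $Q^k$ elements, with lengths in $[\sqrt k,4\sqrt k]$ and coordinate sums at most $4k\le n$. Use the layers $8^iA$ for $0\le i<L$, where $L\ge1$ is the least integer with $8^L\cdot4k>n$.

As before, all these points are served, and a state serves points of at most one layer. If it serves $x,y\in8^iA$, then (3) gives $|x-y|<\frac12\sqrt k\,8^i$. So $x$ and $y$ differ in fewer than $k/4$ blocks. A state therefore serves at most $2^kQ^{k/4}\le Q^{3k/4}$ of the points, and $N\ge LQ^{k/4}$. Also $n<(32k)^L\le Q^{3kL}$.

Thus (4) holds, and Step 2 gives $\log N\ge\log\log n+B/160$. Finally, $d/n\le\ell/2$ and $n\le8k$, so (1) gives
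$$\binom{n+d}{d}=\binom{n+d}{n}\le\big(e(1+\ell/2)\big)^n\le Q^{2n}\le2^{16B}.$$
This proves (c). ∎
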